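\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\hat{\mathfrak{g}}^{[g]}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\arcM}{\overset{\frown}{M}{}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\aut}{Aut}

\title{\bf Universal twisted modules for affine vertex operator algebras
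by Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's theorem that the universal lower-bounded and
grading-restricted generalized twisted modules for an affine vertex operator
algebra are induced modules for a twisted affine Lie algebra, or explicit
quotients of them. The automorphism is arbitrary. All twisted vertex operators
are written down at once as Taylor coefficients of products of currents, and the
module axioms and the relation defining the quotients are read off from this
formula. We also supply two terms missing from the original statement.
\end{abstract}

\section{Introduction}

In \cite{H3}, Huang identified the universal lower-bounded and
grading-restricted generalized twisted modules for affine vertex operator
algebras. In this paper we derive his identification from a single formula for
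twisted vertex operators.

Let $\g$ be a finite-dimensional simple Lie algebra and $g$ an automorphism of
$\g$, which may have infinite order and need not be semisimple. Let $M(\ell,0)$
be the affine vertex operator algebra of level $\ell\ne-h^{\vee}$ and $L(\ell,0)$
its simple quotient. The main theorem of \cite{H3}, Theorem 5.9, concerns
$\ell\in\Z_{+}$. It says that the universal $g$-twisted $L(\ell,0)$-modules are
obtained from induced modules for the twisted affine Lie algebra $\tg$ by setting
the $(\ell+1)$-st power of a highest root field equal to zero. The induced
modules themselves are the universal $g$-twisted $M(\ell,0)$-modules (Theorems
4.9 and 4.11 there). The proof in \cite{H3} starts from the general construction
in \cite{H2}, which uses twist vertex operators, and compares spanning sets and
relations through a sequence of quotients. It also uses a normal form for
semisimple automorphisms of $\g$.

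We start instead from a $\tg$-module $W$. Near a point $x\ne0$, the twisted
currents $a_{W}$ have the same operator product expansion as the untwisted
currents $a_{V}$ of $V=M(\ell,0)$. The rule
$$(a_{1})_{V}(y_{1})\cdots(a_{n})_{V}(y_{n})\one\;\longmapsto\;
(a_{1})_{W}(x+y_{1})\cdots(a_{n})_{W}(x+y_{n})$$
therefore respects the defining relations of $V$, and it defines all twisted
vertex operators simultaneously. Their products and iterates are expansions of
one longer product of currents, so the duality property needs no induction. The
universal property is then that of an induced module, and the relation for
$L(\ell,0)$ comes from applying the rule to a highest root vector. Apart from
basic Lie theory, we use only two standard untwisted results, both also used in
\cite{H3}: the vertex operator algebra structure on $M(\ell,0)$, and the
description of its maximal submodule.

The correspondence between $\tg$-modules and twisted $M(\ell,0)$-modules is due
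to Li \cite{Li} for $g$ of finite order and to Bakalov \cite[Theorem 6.3]{B} in
general, and this is the closest earlier work. Bakalov obtains it from a theory
of logarithmic fields, which includes Dong's lemma, the theorem that local fields
generate a vertex algebra, and a twisted Borcherds identity. The equivalence of
that identity with duality is proved in \cite{HY}. We prove the correspondence
directly in Theorem \ref{corr}, using none of these results. Defining vertex
operators through correlation functions of generating fields is the method of
\cite{H2}, and a three-field case of our formula occurs in Section 3 of \cite{B}.
The description of functionals on the vacuum module by correlation functions goes
back to Beilinson and Drinfeld \cite{BD}; see also \cite{FB}. The point of our
proof is that the last idea makes the formula well defined with no auxiliary
construction. In Section 5 we use Li's $\Delta$-operator \cite{Li} in the
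logarithmic form of \cite{H1}. For related ways of changing the twisting, see
\cite{Y}, \cite{HS} and \cite{I}.

The statement in \cite{H3} needs two corrections, and is false in general without
them. One sum is missing from the Casimir element $\Omega^{[g]}$ (Remark
\ref{r-omega}). Also, when $g$ is not semisimple, either the highest root vector
must be chosen suitably or a scalar multiple of $x^{-1}$ must be added to its
field (Remark \ref{r-shift}). The same scalar appears in Yang's computation of
twisted Zhu algebras \cite{Y}. We prove the corrected theorem for every $g$,
every generating space and every choice of root vector allowed in \cite{H3}.

Section 2 treats $\tg$ and its currents, and Section 3 recalls $M(\ell,0)$ and
the notion of twisted module. In Section 4 we construct the twisted vertex
operators and identify the universal twisted $M(\ell,0)$-modules. The main
theorem, Theorem \ref{main}, is proved in Section 5.

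\section{Twisted affine Lie algebras and their currents}

Let $\g$ be a finite-dimensional simple complex Lie algebra, $(\cdot,\cdot)$ its
normalized invariant form and $h^{\vee}$ its dual Coxeter number. Fix $\ell\in\C$
and $g\in\aut\g$. The Jordan decomposition in the algebraic group $\aut\g$ gives
$g=\sigma e^{2\pi\ii\cN}$, where $\sigma$ is a semisimple automorphism and $\cN$
is a nilpotent derivation commuting with $\sigma$. Thus $\cN=\ad\nu$ for a unique
$\nu\in\g$, we have $\sigma\nu=\nu$, and $\cN$ is skew for $(\cdot,\cdot)$. For
$\alpha\in\C$, let $\g^{[\alpha]}$ be the kernel of $\sigma-e^{2\pi\ii\alpha}$.

The Lie algebra $\tg$ is spanned by a central element $\bk$ and the elements
$a(m)=a\otimes t^{m}$ for $m\in\C$ and $a\in\g^{[m]}$, with
\begin{equation}\label{bracket}
[a(m),b(n)]=[a,b](m+n)+\delta_{m+n,0}\,((m+\cN)a,b)\,\bk .
\end{equation}
We give $a(m)$ the weight $-m$, and let $g$ act by $a(m)\mapsto(ga)(m)$. The
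subalgebras $\tg_{\pm}$ are spanned by the $a(m)$ with $\pm\Re(m)>0$, and
$\tg_{0}$ is spanned by $\bk$ and the $a(m)$ with $\Re(m)=0$. For $g=1$ we get
the affine Lie algebra $\hat{\g}$.

A graded space $W=\coprod_{s\in\C}W_{[s]}$ is \emph{lower bounded} if the real
parts of its weights are bounded below. It is \emph{grading restricted} if
moreover each $W_{[s]}$ is finite dimensional. By a \emph{lower-bounded
$\tg$-module} we mean a lower-bounded graded module on which $\bk$ acts as
$\ell$. The \emph{currents} of such a module are
$$a_{W}(x)=\sum_{m\in\alpha+\Z}(x^{-\cN}a)(m)\,x^{-m-1}\qquad(a\in\g^{[\alpha]}),$$
extended linearly to $a\in\g$. Here $x^{-\cN}=e^{-\cN\log x}$, and linear
operations are always extended linearly over functions of the variables. Since
$x^{\cN}$ preserves the bracket and the form, the relations (\ref{bracket}) at
level $\ell$ are equivalent to
\begin{equation}\label{mode-field}
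[a(m),b_{W}(x)]=[x^{m+\cN}a,b]_{W}(x)+\ell\,\partial_{x}(x^{m+\cN}a,b).
\end{equation}

For $\bx=(x_{1},\dots,x_{n})$, let $R(\bx)$ be the algebra spanned by the
monomials $\prod_{i}x_{i}^{p_{i}}(\log x_{i})^{k_{i}}$ with $p_{i}\in\C$ and
$k_{i}\in\N$. We call a vector-valued formal series in these monomials
\emph{truncated} if the $k_{i}$ are bounded and the $p_{i}$ lie in a finite union
of sets $p+\N$. A series of operators is truncated if its value on each vector
is. In a truncated series $F$ and in its derivatives we may set variables equal
to each other, since each resulting coefficient is a finite sum. So we can form
the Taylor series
$$F(x+\by)=F(x+y_{1},\dots,x+y_{n}),$$
a power series in $\by$ whose coefficients are truncated series in $x$.
Expressions such as $F(x_{1}+\by,x_{2}+\bz)$ are understood in the same way.

\begin{lemma}\label{ope}
Let $W$ be a lower-bounded $\tg$-module, $\lambda\in\C$, $a\in\g^{[\lambda]}$,
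$b\in\g$ and $D=\lambda+\cN$. Write $a_{W}=a^{+}+a^{-}$, where $a^{+}$ consists
of the terms with $m\in\lambda+\N$, and put
$${:}a(x_{1})b(x_{2}){:}=a^{-}(x_{1})b_{W}(x_{2})+b_{W}(x_{2})a^{+}(x_{1}).$$
Then $(x_{1}-x_{2})^{2}[a_{W}(x_{1}),b_{W}(x_{2})]=0$. The series
$C(x_{1},x_{2})=(x_{1}-x_{2})^{2}a_{W}(x_{1})b_{W}(x_{2})$ is truncated, and
\begin{align}\label{ope-formula}
C(x+y,x)&=\ell(a,b)+y\,[a,b]_{W}(x)\nonumber\\
&\quad+y^{2}\Bigl({:}a(x)b(x){:}-x^{-1}[Da,b]_{W}(x)
-\ell x^{-2}\bigl(\tbinom{D}{2}a,b\bigr)\Bigr)+O(y^{3}).
\end{align}
\end{lemma}

\begin{proof}
Let $T=(x_{2}/x_{1})^{D}$. By (\ref{mode-field}), the commutator of the term
$m=\lambda+k$ of $a_{W}(x_{1})$ with $b_{W}(x_{2})$ is
$$x_{1}^{-k-1}x_{2}^{k}\,[Ta,b]_{W}(x_{2})
+\ell\,\partial_{x_{2}}\bigl(x_{1}^{-k-1}x_{2}^{k}\,(Ta,b)\bigr).$$
The sum over $k\in\Z$ is annihilated by $(x_{1}-x_{2})^{2}$. The sum over
$k\in\N$ gives
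$$C(x_{1},x_{2})=(x_{1}-x_{2})^{2}\,{:}a(x_{1})b(x_{2}){:}
+(x_{1}-x_{2})\bigl([Ta,b]_{W}(x_{2})+\ell x_{2}^{-1}(DTa,b)\bigr)+\ell(Ta,b).$$
Every term is truncated, because $a^{+}(x_{1})w$ is a finite sum for $w\in W$.
Now substitute $x_{1}=x+y$, $x_{2}=x$ and
$T=1-Dy/x+\frac{1}{2}D(D+1)y^{2}/x^{2}+O(y^{3})$.
\end{proof}

For $n\in\N$ and $\ba=(a_{1},\dots,a_{n})\in\g^{n}$, put
$$P(\bx)=\prod_{i<j}(x_{i}-x_{j})^{2},\qquad
\ba_{W}(\bx)=P(\bx)\,(a_{1})_{W}(x_{1})\cdots(a_{n})_{W}(x_{n}).$$
By Lemma \ref{ope}, $\ba_{W}(\bx)$ is symmetric in the pairs $(a_{i},x_{i})$. It
is truncated, since any one of the currents can be made to act first.

\section{Affine vertex operator algebras and their twisted modules}

Let $V=M(\ell,0)$ be the $\hat{\g}$-module of level $\ell$ generated by a vector
$\one$ of weight $0$ subject to $(\g\otimes\C[t])\one=0$. We identify $a\in\g$
with $a(-1)\one$. The notation of Section 2, with $g=1$, applies to $V$. By
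symmetry, $\ba_{V}(\by)\one$ is a power series in $\by$. The coefficients of these
series span $V$, since $P(\by)$ is invertible in $\C((y_{1}))\cdots((y_{n}))$.

The space $V$ is a vertex algebra (\cite{FZ}, \cite{LL}), with vertex operators
\begin{equation}\label{YV}
Y_{V}(\ba_{V}(\by)\one,x)=\ba_{V}(x+\by).
\end{equation}
This is the usual associativity of vertex operators. After division by $P(\by)$,
it is the definition of $Y_{V}$ used in \cite{H3}. If $\ell\ne-h^{\vee}$, then
$V$ has the conformal vector
$$\omega=\frac{1}{2(\ell+h^{\vee})}\sum_{i}a^{i'}(-1)a^{i}(-1)\one,$$
where $\{a^{i}\}$ and $\{a^{i'}\}$ are dual bases of $\g$. The group $\aut\g$
acts on $V$ by automorphisms fixing $\omega$.

We recall the definition of twisted modules from \cite{H1} and \cite{HY}, writing
convergent expansions as formal ones. By \emph{monodromy} we mean the
substitution $x^{p}\mapsto e^{2\pi\ii p}x^{p}$, $\log x\mapsto\log x+2\pi\ii$.

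\begin{defn}\label{def-mod}
A \emph{$g$-twisted vertex operator map} on a lower-bounded graded space $W$ is a
linear map $Y_{W}:V\otimes W\to W\{x\}[\log x]$ with the following properties.
\begin{enumerate}
\item \emph{Homogeneity}: if $v$ has weight $d$, the coefficient of
$x^{p}(\log x)^{k}$ in $Y_{W}(v,x)$ has weight $d+p$.
\item \emph{Identity}: $Y_{W}(\one,x)=1_{W}$.
\item \emph{Equivariance}: monodromy takes $Y_{W}(gv,x)$ to $Y_{W}(v,x)$.
\item \emph{Duality}: for $u,v\in V$, $w\in W$ and
$w'\in\coprod_{s}W_{[s]}^{*}$, the three series
\begin{gather*}
\langle w',Y_{W}(u,x_{1})Y_{W}(v,x_{2})w\rangle,\qquad
\langle w',Y_{W}(v,x_{2})Y_{W}(u,x_{1})w\rangle,\\
\langle w',Y_{W}(Y_{V}(u,x_{0})v,x_{2})w\rangle
\end{gather*}
are the expansions of a single $f\in R(x_{1},x_{2})[(x_{1}-x_{2})^{-1}]$ in the
rings
\begin{equation}\label{rings}
R(x_{1},x_{2})\cdot\C[[x_{2}/x_{1}]],\qquad
R(x_{1},x_{2})\cdot\C[[x_{1}/x_{2}]],\qquad R(x_{2})((x_{0})),
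\end{equation}
respectively, where $x_{1}=x_{2}+x_{0}$ in the last case.
\end{enumerate}
For $\ell\ne-h^{\vee}$, a \emph{lower-bounded generalized $g$-twisted $V$-module}
is such a pair $(W,Y_{W})$ in which $W_{[s]}$ is the generalized $s$-eigenspace
of $L_{W}(0)=\res_{x}xY_{W}(\omega,x)$, together with an invertible locally
finite operator $g$ on $W$ such that $gY_{W}(v,x)g^{-1}=Y_{W}(gv,x)$. We say
\emph{twisted $V$-module} for short. Module maps commute with the vertex
operators and with $g$.
\end{defn}

The operators $\mathcal{S}_{g}$, $\cN_{g}$, $L(0)_{S}$ and $L(0)_{N}$ of
\cite{H3} are determined by $g$ and $L(0)$, the eigenvalues of $\mathcal{S}_{g}$
having real parts in $[0,1)$, so we do not list them. Duality with $v=\one$ gives
the $L(-1)$-derivative property $Y_{W}(L(-1)u,x)=\partial_{x}Y_{W}(u,x)$. The
usual commutator formulas for the Virasoro operators are cases of (\ref{comm})
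below.

\begin{lemma}\label{basic}
Let $Y_{W}$ be a $g$-twisted vertex operator map on $W$.
\begin{enumerate}
\item The operators $a(m)=\res_{x}Y_{W}(x^{m+\cN}a,x)$ make $W$ a lower-bounded
$\tg$-module with currents $Y_{W}(a,x)$. If $\ell\ne-h^{\vee}$, then
$[L_{W}(0),a(m)]=-((m+\cN)a)(m)$.
\item The map $Y_{W}$ is determined by these currents.
\item The $R(x)$-module $K=\{v\in R(x)\otimes V\mid Y_{W}(v,x)=0\}$ is stable
under $\hat{\g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that monodromy takes $u(x)\in R(x)\otimes V$ to $gu(x)$. Then
$Y_{W}(u(x),x)$ is invariant under monodromy, so it involves only integral powers
of $x$ and no logarithms. The function $f$ attached to $u(x_{1})$ and $v$ is
therefore rational in $x_{1}$, with poles only at $0$, $x_{2}$ and $\infty$. The
residue theorem gives
\begin{equation}\label{comm}
[\res_{x_{1}}Y_{W}(u(x_{1}),x_{1}),Y_{W}(v,x)]
=\res_{y}Y_{W}(Y_{V}(u(x+y),y)v,x).
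\end{equation}
Take $u(x)=x^{m+\cN}a$ with $a\in\g^{[m]}$. The absence of logarithms and
nonintegral powers shows that $Y_{W}(a,x)=a_{W}(x)$. For $v=b\in\g$, formula
(\ref{comm}) is (\ref{mode-field}), because the singular part of $Y_{V}(a,y)b$ is
$\ell(a,b)\one y^{-2}+[a,b]y^{-1}$. Taking $u(x)=x\omega$ gives
$[L_{W}(0),a_{W}(x)]=(1+x\partial_{x})a_{W}(x)$. This proves Part 1.

The first series in the duality property determines $f$, and hence the third
series, in an $R(x_{2})$-linear way. So $Y_{W}(a(n)v,x)$ for $n\in\Z$ is
determined by $Y_{W}(a,x)$ and $Y_{W}(v,x)$, and it vanishes when $v\in K$. This
proves Parts 2 and 3.
\end{proof}

\section{Universal generalized twisted $M(\ell,0)$-modules}

\subsection{The construction of twisted vertex operators}

\begin{thm}\label{corr}
Let $W$ be a lower-bounded $\tg$-module. There is a unique $g$-twisted vertex
operator map on $W$ with $Y_{W}(a,x)=a_{W}(x)$ for $a\in\g$. It is given by
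\begin{equation}\label{YW}
Y_{W}(\ba_{V}(\by)\one,x)=\ba_{W}(x+\by)\qquad(n\in\N,\ \ba\in\g^{n}).
\end{equation}
\end{thm}

\begin{proof}
Uniqueness is Part 2 of Lemma \ref{basic}. We first show that (\ref{YW}) defines
a linear map. Fix $w\in W$, let $X$ be the space of truncated $W$-valued series
in $x$, and put
$$f_{\ba}=P(\by)^{-1}\,\ba_{W}(x+\by)w\in X[[\by]][P(\by)^{-1}].$$
Let $\iota$ denote expansion in $X((y_{1}))\cdots((y_{n}))$. Define a linear map
$\phi$ from the tensor algebra of $\g\otimes\C[t,t^{-1}]$ to $X$ by
$$\sum_{m_{1},\dots,m_{n}\in\Z}
\phi\bigl(a_{1}(m_{1})\otimes\cdots\otimes a_{n}(m_{n})\bigr)\,
y_{1}^{-m_{1}-1}\cdots y_{n}^{-m_{n}-1}=\iota f_{\ba}.$$
The space $V$ is the quotient of this tensor algebra by the left ideal generated
by $\g\otimes\C[t]$ and the two-sided ideal of commutation relations at level
$\ell$. The map $\phi$ kills the first ideal, since $\iota f_{\ba}$ has no
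negative powers of $y_{n}$.

For the second, fix $i<n$ and put $d=y_{i}-y_{i+1}$. Let $\ba'$ be obtained from
$\ba$ by replacing the two entries $a_{i},a_{i+1}$ with $[a_{i},a_{i+1}]$,
attached to the variable $y_{i+1}$. Let $\ba''$ be obtained by deleting them. Put
$$r=f_{\ba}-d^{-1}f_{\ba'}-\ell(a_{i},a_{i+1})\,d^{-2}f_{\ba''}.$$
Then $P(\by)r=Z(x+\by)$ for the truncated series
$$Z(\bx)=\frac{P(\bx)}{(x_{i}-x_{i+1})^{2}}\,
\Bigl(\prod_{j<i}(a_{j})_{W}(x_{j})\Bigr)\,B\,
\Bigl(\prod_{j>i+1}(a_{j})_{W}(x_{j})\Bigr)w,$$
where the products are in increasing order of $j$ and
$$B=(x_{i}-x_{i+1})^{2}(a_{i})_{W}(x_{i})(a_{i+1})_{W}(x_{i+1})
-(x_{i}-x_{i+1})[a_{i},a_{i+1}]_{W}(x_{i+1})-\ell(a_{i},a_{i+1}).$$
By (\ref{ope-formula}), $B$ and $\partial_{x_{i}}B$ vanish at $x_{i}=x_{i+1}$.
Taking coefficients in the other variables, we see that the same holds for $Z$.
Hence $d^{2}$ divides the power series $P(\by)r$, so $r$ can be written with no
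factor $d$ in its denominator.

Let $\iota'$ be the expansion with the order of $y_{i}$ and $y_{i+1}$ reversed.
The only factor of $P(\by)^{-1}$ on which $\iota$ and $\iota'$ differ is
$d^{-1}$, so they agree on $r$, $f_{\ba'}$ and $f_{\ba''}$. With
$\delta=(\iota-\iota')d^{-1}=\sum_{k\in\Z}y_{i}^{-k-1}y_{i+1}^{k}$, we obtain
$$\iota f_{\ba}-\iota'f_{\ba}
=\delta\,\iota f_{\ba'}+\ell(a_{i},a_{i+1})(\partial_{y_{i+1}}\delta)\,\iota f_{\ba''}.$$
By the symmetry of $f_{\ba}$, the series $\iota'f_{\ba}$ lists the values of
$\phi$ on the tensors with factors $i$ and $i+1$ interchanged. The last identity
thus says that $\phi$ kills the commutation relations. So $\phi$ descends to $V$,
and $Y_{W}(v,x)w=\phi(v)$ satisfies (\ref{YW}).

We now check the axioms. The cases $n=0$ and $n=1$ give the identity property and
$Y_{W}(a,x)=a_{W}(x)$. Equivariance holds for the currents and hence, by
(\ref{YW}), on $V$. Homogeneity holds because, in both $\ba_{V}(\bx)$ and
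$\ba_{W}(\bx)$, the coefficient of a monomial of total degree $p$ has weight
$p+n-\deg P$.

For duality, it suffices to treat the coefficients of $u=\ba_{V}(\by)\one$ and
$v=\bb_{V}(\bz)\one$. Let $\bc$ be the concatenation of $\ba$ and $\bb$, and put
$$Q(s)=\prod_{i,j}(s+y_{i}-z_{j})^{2},\qquad
H(x_{1},x_{2})=\langle w',\bc_{W}(x_{1}+\by,x_{2}+\bz)w\rangle.$$
The series $\langle w',\bc_{W}(\bx)w\rangle$ is truncated and has only finitely
many total degrees, so it is a finite sum. Hence
$H\in R(x_{1},x_{2})[[\by,\bz]]$. By (\ref{YV}),
$Q(x_{0})Y_{V}(u,x_{0})v=\bc_{V}(x_{0}+\by,\bz)\one$. Therefore (\ref{YW}) gives
\begin{align*}
Q(x_{1}-x_{2})\,\langle w',Y_{W}(u,x_{1})Y_{W}(v,x_{2})w\rangle&=H(x_{1},x_{2}),\\
Q(x_{1}-x_{2})\,\langle w',Y_{W}(v,x_{2})Y_{W}(u,x_{1})w\rangle&=H(x_{1},x_{2}),\\
Q(x_{0})\,\langle w',Y_{W}(Y_{V}(u,x_{0})v,x_{2})w\rangle&=H(x_{2}+x_{0},x_{2}).
\end{align*}
By homogeneity and truncation, the three matrix coefficients are power series in
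$\by,\bz$ over the respective rings (\ref{rings}). Since $Q(s)$ is invertible in
$\C[s,s^{-1}][[\by,\bz]]$, they are the three expansions of
$$Q(x_{1}-x_{2})^{-1}H(x_{1},x_{2})\in R(x_{1},x_{2})[(x_{1}-x_{2})^{-1}][[\by,\bz]].$$
Taking coefficients in $\by$ and $\bz$ proves duality.
\end{proof}

By Lemma \ref{basic}, every $g$-twisted vertex operator map is of the form
(\ref{YW}). We shall use three immediate consequences. A $\tg$-module map
commutes with all vertex operators. An operator $g$ on $W$ with
$g\,a(m)g^{-1}=(ga)(m)$ satisfies $gY_{W}(v,x)g^{-1}=Y_{W}(gv,x)$. A
$\tg$-submodule of a twisted $V$-module is stable under all vertex operators; in
particular it is stable under $L_{W}(0)$, and so it is graded.

\subsection{The identification of the universal modules}

From now on $\ell\ne-h^{\vee}$. Choose the dual bases so that
$a^{i}\in\g^{[\alpha^{i}]}$ with $0\le\Re(\alpha^{i})<1$. Then
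$a^{i'}\in\g^{[-\alpha^{i}]}$. Put $D_{i}=\cN-\alpha^{i}$ and
\begin{align}\label{omega}
\Omega^{[g]}&=\sum_{\Re(\alpha^{i})=0}a^{i}(\alpha^{i})a^{i'}(-\alpha^{i})
+\sum_{\Re(\alpha^{i})>0}[a^{i}(\alpha^{i}),a^{i'}(-\alpha^{i})]\nonumber\\
&\quad-\sum_{i}[D_{i}a^{i'},a^{i}](0)
-\ell\sum_{i}\bigl(\tbinom{D_{i}}{2}a^{i'},a^{i}\bigr)\;\in U(\tg_{0}).
\end{align}
This element has weight $0$. It is fixed by $g$, because $g$ commutes with $\cN$
and fixes the tensor $\sum_{\alpha^{i}=\alpha}a^{i}\otimes a^{i'}$ for each
$\alpha$.

\begin{lemma}\label{sug}
If $W$ is a lower-bounded $\tg$-module and $w\in W$ is annihilated by $\tg_{+}$,
then $2(\ell+h^{\vee})L_{W}(0)w=\Omega^{[g]}w$.
\end{lemma}

\begin{proof}
By (\ref{YW}) with $\by=(y,0)$, the coefficient of $y^{2}$ in (\ref{ope-formula})
is $Y_{W}(a(-1)b(-1)\one,x)$. Take $a=a^{i'}$, $b=a^{i}$ and
$\lambda=-\alpha^{i}$, apply the coefficient of $x^{-2}(\log x)^{0}$ to $w$, and
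sum over $i$. The normally ordered product contributes only
$a^{i}(\alpha^{i})a^{i'}(-\alpha^{i})w$, since in every other term the right-hand
factor lies in $\tg_{+}$. If $\Re(\alpha^{i})>0$, then $a^{i}(\alpha^{i})w=0$,
and this product can be replaced by the bracket.
\end{proof}

\begin{rema}\label{r-omega}
The second sum in (\ref{omega}) is absent from the definition of $\Omega^{[g]}$
in \cite{H3}, and it is needed. Let $\g=\mathfrak{sl}_{2}$ with standard basis
$e,h,f$, and let $g$ fix $h$ and negate $e$ and $f$. At level $\ell$ the second
sum equals $\ell$, and $\Omega^{[g]}=\frac{1}{2}h(0)^{2}+\frac{\ell}{4}$. For
$\ell=1$ and $h(0)=\pm\frac{1}{2}$ we get the familiar lowest weight
$\frac{1}{16}$. Without the second sum we would get $-\frac{5}{48}$.
\end{rema}

Let $M$ be a vector space with commuting locally finite operators $g$ and
$L_{M}(0)$, with $g$ invertible. We grade $M$ by the generalized eigenspaces
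$M_{[h]}$ of $L_{M}(0)$ and assume that it is lower bounded. Whenever a tilde
appears below, we assume in addition, as in \cite{H3}, that $M$ is a
finite-dimensional $\tg_{0}$-module of level $\ell$ on which $g$ acts compatibly
and $\Omega^{[g]}$ acts as $2(\ell+h^{\vee})L_{M}(0)$.

\begin{defn}\label{def-univ}
Suppose first that $M=M_{[h]}$. Consider pairs consisting of a twisted $V$-module
$W$ whose weights have real parts at least $\Re(h)$, and a linear map $M\to W$
commuting with $g$ and $L(0)$. The \emph{universal module} $\arcM^{[g]}_{\ell}$,
with its map $j$ from $M$, is the pair through which every such pair factors by a
unique module map. For general $M$, it is the direct sum of the universal modules
of the $M_{[h]}$. The module $\widetilde{M}^{[g]}_{\ell}$ is its quotient by the
submodule generated by
\begin{equation}\label{zero-rel}
u\,j(w)-j(uw)\qquad(u\in\tg_{0},\ w\in M).
\end{equation}
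\end{defn}

These are the modules of \cite{H3}, where they are produced by the construction
of \cite{H2}. We do not need that construction, since the proofs below also show
that they exist.

Let $A(M)$ be the quotient of $U(\tg)\otimes M$ by the submodule generated by
\begin{equation}\label{rel}
u\otimes w\quad(u\in\tg_{+}),\qquad(\bk-\ell)\otimes w,\qquad
\Omega^{[g]}\otimes w-2(\ell+h^{\vee})\otimes L_{M}(0)w
\end{equation}
for $w\in M$, and let $j(w)$ be the class of $1\otimes w$. This is the induced
module written $U(\tg)\otimes_{G(\Omega^{[g]},\tg_{+},\bk)}M$ in \cite{H3},
normalized as in the proof of Theorem 4.9 there. Let
$$\widetilde{A}(M)=U(\tg)\otimes_{U(\tg_{+}\oplus\tg_{0})}M,$$
where $\tg_{+}$ acts on $M$ as $0$.

\begin{thm}\label{univ}
With the vertex operators {\rm(\ref{YW})}, $A(M)$ and $\widetilde{A}(M)$ are
twisted $V$-modules, and
$$\arcM^{[g]}_{\ell}\cong A(M),\qquad
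\widetilde{M}^{[g]}_{\ell}\cong\widetilde{A}(M).$$
The second module is grading restricted.
\end{thm}

\begin{proof}
For the first isomorphism we may assume that $M=M_{[h]}$. Write $A=A(M)$. The
relations (\ref{rel}) span a graded $g$-stable subspace, so $A$ is graded and
carries a locally finite action of $g$ compatible with $\tg$. Since
$A=U(\tg_{-})U(\tg_{0})j(M)$, its weights have real parts at least $\Re(h)$.
Theorem \ref{corr} gives $Y_{A}$.

Let $S$ be $L_{A}(0)$ minus the grading operator. By Lemma \ref{sug},
$L_{A}(0)j=jL_{M}(0)$, so $S$ is locally nilpotent on $j(M)$. By Lemma
\ref{basic}, $[S,a(m)]=-(\cN a)(m)$. As $\cN$ is nilpotent, $S$ is locally
nilpotent on $A$. Thus $A$ is a twisted $V$-module.

Let $\psi:M\to W$ be a pair as in Definition \ref{def-univ}. The bound on the
weights of $W$ forces $\tg_{+}\psi(M)=0$. Together with Lemma \ref{sug}, this
shows that $u\otimes w\mapsto u\psi(w)$ kills (\ref{rel}). So $\psi$ extends
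uniquely to a $\tg$-module map $A\to W$. This map commutes with $g$ and, by
(\ref{YW}), with all vertex operators. Hence $A$ is universal.

The $\tg$-submodule of $A(M)$ generated by (\ref{zero-rel}) is $g$-stable, so it
is a twisted $V$-submodule. The quotient is $\widetilde{A}(M)$, because
(\ref{zero-rel}) implies the last relation in (\ref{rel}). Finally,
$\widetilde{A}(M)\cong U(\tg_{-})\otimes M$ by the Poincar\'e--Birkhoff--Witt
theorem. The weights of a homogeneous basis of $\tg_{-}$ have positive real
parts, and only finitely many of these lie below any given bound. So
$\widetilde{A}(M)$ is grading restricted.
\end{proof}

\begin{rema}
Theorem \ref{corr} uses neither $\omega$ nor the simplicity of $\g$, only the
invariance of the form under $\g$ and $g$. So it also covers Subsection 4.1 of
\cite{H3}, where $V$ is regarded as a grading-restricted vertex algebra and
$L_{W}(0)$, $L_{W}(-1)$ are additional data. By (\ref{YW}), their commutator
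formulas with vertex operators hold as soon as they hold for the currents. These
data thus extend the action of $\tg$ to
$\mathfrak{d}=\tg\oplus\C L_{0}\oplus\C L_{-1}$, where $[L_{0},L_{-1}]=L_{-1}$
and $[L_{k},a(m)]=-((m+\cN)a)(m+k)$. By the argument above, the two universal
modules are the $\mathfrak{d}$-modules induced from $M$ over
$\tg_{+}\oplus\C\bk\oplus\C L_{0}$ and over $\tg_{+}\oplus\tg_{0}\oplus\C L_{0}$.
The latter is the grading-restricted space
$U(\tg_{-})\otimes\C[L_{-1}]\otimes M$, in which $\C[L_{-1}]\otimes M$ is the
space $\Lambda(M)$ of \cite{H3}.
\end{rema}

\section{Universal generalized twisted $L(\ell,0)$-modules}

In this section $\ell$ is a positive integer. Let $J$ be the maximal proper
graded $\hat{\g}$-submodule of $V$, so that $L(\ell,0)=V/J$. A twisted
$L(\ell,0)$-module is the same as a twisted $V$-module whose vertex operator map
vanishes on $J$. The modules $\arcM^{[g]}_{L(\ell,0)}$ and
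$\widetilde{M}^{[g]}_{L(\ell,0)}$ are given by Definition \ref{def-univ} with
$L(\ell,0)$ in place of $V$.

Let $e_{\theta}$ be a highest root vector of $\g$. It is a standard result that
$J=U(\hat{\g})e_{\theta}(-1)^{\ell+1}\one$ (\cite[Corollary 10.4]{K},
\cite[Proposition 6.6.17]{LL}). Since $J$ is stable under $\aut\g$, it follows
that
\begin{equation}\label{J}
J=U(\hat{\g})\,e(-1)^{\ell+1}\one\qquad\text{for every }e\in(\aut\g)e_{\theta}.
\end{equation}

Fix any eigenvector $e\in(\aut\g)e_{\theta}$ of $\sigma$, say $e\in\g^{[\beta]}$.
The vector used in \cite{H3} is of this kind (Remark \ref{r-shift}), and Remark
\ref{r-exist} shows directly that one exists. On a lower-bounded $\tg$-module
$W$, put
$$e(x)=\sum_{m\in\beta+\Z}e(m)x^{-m-1}=(x^{\cN}e)_{W}(x),\qquad
E(x)=e(x)+\ell(\nu,e)x^{-1}.$$
The operators $e(m)$ commute by (\ref{bracket}), since $(e,e)=(\cN e,e)=0$. So
$E(x_{1})\cdots E(x_{n})$ is truncated and $E(x)^{n}$ is defined. Let $I(W)$ be
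the $\tg$-submodule generated by the coefficients of $E(x)^{\ell+1}w$ for
$w\in W$.

\begin{prop}\label{crit}
Let $W$ be a lower-bounded $\tg$-module. Then $Y_{W}$ vanishes on $J$ if and only
if $E(x)^{\ell+1}=0$ on $W$.
\end{prop}

\begin{proof}
The operator
$$\nu\otimes\log(x+t)=\nu(0)\log x-\sum_{k\ge1}\frac{(-x)^{-k}}{k}\,\nu(k)$$
on $R(x)\otimes V$ is locally nilpotent and kills $\one$. Let $\Delta$ be its
exponential. (If $g$ is semisimple, then $\Delta=1$.) We have
$$[\nu\otimes\log(x+t),a_{V}(y)]=\log(x+y)\,(\cN a)_{V}(y)+\ell(\nu,a)(x+y)^{-1}$$
and $(\nu,\cN a)=0$ for $a\in\g$. Therefore
$$\Delta\,e_{V}(y)\,\Delta^{-1}=((x+y)^{\cN}e)_{V}(y)+\ell(\nu,e)(x+y)^{-1}.$$
Replacing each $a_{V}(y)$ by $a_{W}(x+y)$ turns the right-hand side into
$E(x+y)$. Multiply out $n$ such factors and apply (\ref{YW}) to each term, noting
that $P(\by)$ is divisible by the corresponding polynomial in any subset of the
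variables. This gives
$$P(\by)\,Y_{W}(\Delta\,e_{V}(y_{1})\cdots e_{V}(y_{n})\one,x)
=P(\by)\,E(x+y_{1})\cdots E(x+y_{n}).$$
As the fields $e_{V}(y_{i})$ commute, each side is $P(\by)$ times a power series
in $\by$. Cancelling $P(\by)$ and setting $\by=0$, we obtain
$$Y_{W}(\Delta\,e(-1)^{n}\one,x)=E(x)^{n}.$$
The space $K$ of Lemma \ref{basic} is stable under $R(x)$ and $\hat{\g}$, hence
under $\Delta^{\pm1}$. So $E(x)^{\ell+1}=0$ if and only if
$e(-1)^{\ell+1}\one\in K$. By (\ref{J}), this is equivalent to $J\subset K$.
\end{proof}

\begin{thm}\label{main}
Let $\g$ be simple, $\ell\in\Z_{+}$ and $g\in\aut\g$. For every $M$ and $e$ as
above,
$$\arcM^{[g]}_{L(\ell,0)}\cong A(M)/I(A(M)),\qquad
\widetilde{M}^{[g]}_{L(\ell,0)}\cong\widetilde{A}(M)/I(\widetilde{A}(M))$$
as twisted $L(\ell,0)$-modules, and hence as graded $\tg$-modules with actions of
$g$. The module $\widetilde{M}^{[g]}_{L(\ell,0)}$ is grading restricted.
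\end{thm}

\begin{proof}
Let $W$ be a twisted $V$-module. Applying Proposition \ref{crit} to the quotients
of $W$, we see that $I(W)$ is the smallest $\tg$-submodule containing the
coefficients of $Y_{W}(v,x)w$ for all $v\in J$ and $w\in W$. It is $g$-stable
because $J$ is. So $W/I(W)$ is a twisted $L(\ell,0)$-module, and every module map
from $W$ to a twisted $L(\ell,0)$-module factors uniquely through it. Taking
$W=A(M_{[h]})$, using Theorem \ref{univ} and summing over $h$, we get the first
isomorphism.

The quotient map $A(M)\to\widetilde{A}(M)$ takes $I(A(M))$ onto
$I(\widetilde{A}(M))$. Imposing (\ref{zero-rel}) therefore gives the second
isomorphism. Its right-hand side is grading restricted by Theorem \ref{univ}.
\end{proof}

We end with two remarks on the choice of $e$.

\begin{rema}\label{r-exist}
There is always a choice of $e$ with $E(x)=e(x)$. By a theorem of Steinberg
\cite[Theorem 7.2]{S}, $g$ preserves a Borel subalgebra. We recall the argument.
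Let $G$ be the group of inner automorphisms and $B$ the standard Borel subgroup,
with Lie algebra $\mathfrak{b}$. Then $Gg=Gs$, where $s$ is a diagram
automorphism followed by multiplication by $2^{k}$ on the root spaces of height
$k$. Since $s-1$ is invertible on $\g/\mathfrak{b}$, the map
$(\gamma,b)\mapsto\gamma bs\gamma^{-1}$ from $G\times B$ to $Gs$ is a submersion
at $(1,1)$. So the elements of $Gs$ preserving some Borel subalgebra are Zariski
dense. They also form a closed set, as the flag variety is complete.

Thus $g$ preserves $\tau\mathfrak{b}$ for some $\tau\in G$. It then preserves the
center of $[\tau\mathfrak{b},\tau\mathfrak{b}]$, which is spanned by
$e=\tau e_{\theta}$. Hence $e$ is an eigenvector of $\sigma$ and $\cN e=0$.
Writing $e=[a,e]$ with $a\in\g$, we get $(\nu,e)=-(\cN e,a)=0$.
\end{rema}

\begin{rema}\label{r-shift}
In \cite{H3}, $e=\tau_{\sigma}e_{\theta}$, where
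$\tau_{\sigma}^{-1}\sigma\tau_{\sigma}$ is the product of a diagram automorphism
and an element of the standard maximal torus. This product preserves
$\C e_{\theta}$, so Theorem \ref{main} applies to every such $\tau_{\sigma}$. The
relation printed in \cite{H3} is $e(x)^{\ell+1}=0$. It agrees with ours when
$(\nu,e)=0$, which is automatic if $g$ is semisimple or $\sigma e\ne e$.

If $\sigma e=e$, this condition can be achieved by changing $\tau_{\sigma}$. By
the conjugacy of Borel subalgebras of $\g^{[0]}$, there is a product $\gamma$ of
operators $e^{\ad a}$, $a\in\g^{[0]}$, such that $\nu$ and $\gamma e$ lie in a
common solvable subalgebra. Since $\ad\nu$ is nilpotent, Lie's theorem gives
$(\nu,\gamma e)=0$. As $\gamma$ commutes with $\sigma$, we may replace
$\tau_{\sigma}$ by $\gamma\tau_{\sigma}$.

When $(\nu,e)\ne0$, the printed relation fails on every nonzero twisted
$L(\ell,0)$-module. Indeed, $e(x)$ and $E(x)$ commute and their difference is
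invertible, so they cannot both be nilpotent. An example is
$\g=\mathfrak{sl}_{2}$, $\sigma=\tau_{\sigma}=1$ and $\nu=f$. A nonzero twisted
module is then obtained from $L(\ell,0)$ by replacing each $a(0)$ with
$a(0)-\ell(\nu,a)$.
\end{rema}

\end{document}
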